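\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Overlaps of band functions and Type I energies]{Overlaps of band functions and genericity of Type I energies for quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
For one-frequency analytic Schr\"odinger operators with any irrational frequency, we prove that acceleration one is an open and dense condition among the pairs of a potential and a spectral energy with positive Lyapunov exponent. For a residual set of potentials, Type I energies are open and dense in the supercritical spectrum and include all of its gap edges. This proves the supercritical case of a conjecture of Ge and Jitomirskaya, with genericity understood in the sense of Baire.
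\end{abstract}

\maketitle

\section{Introduction and main results}

Avila's acceleration \cite{av} is the basic integer invariant of a one-frequency analytic Schr\"odinger operator. Han and Schlag \cite{hs} showed, under a strong Diophantine condition, that at an energy with positive Lyapunov exponent and acceleration $\kappa$ the Dirichlet determinant of size $n$ has about $2\kappa n$ zeros near the real phases. One may therefore think of $2\kappa$ as the number of local band functions $x\mapsto E(x)$ through that energy, counted modulo the shift.

Much recent progress concerns Type I energies. In the supercritical spectrum, where the Lyapunov exponent is positive, these are the energies of acceleration one. Cantor spectrum, the sharp arithmetic transition, and absolute continuity of the integrated density of states have been extended from the almost Mathieu operator to the Type I class \cite{gj,gjy}. It is then natural to ask how large this class is. Ge and Jitomirskaya \cite[Section 1.1]{gj} proposed the following answer.

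{\bf Conjecture 1:} For generic analytic one-frequency Schr\"odinger operators, Type I energies are open and dense in the spectrum.

In this paper we prove Conjecture 1 in the supercritical regime, for every irrational frequency and a residual set of potentials. No largeness or shape assumption is made on the potential. To our knowledge, it was not known in this generality that the supercritical spectrum of a generic potential contains even one Type I energy.

Fix an irrational $\omega$ and $h>0$, and let $\T=\R/\Z$. Let $\V$ be the real Banach space of bounded holomorphic $1$-periodic functions on $\{|\Im z|<h\}$ that are real on $\R$, with the supremum norm $\|\cdot\|_h$. For $v\in\V$, define on $\ell^2(\Z)$
\[
(H_v(z)u)(n)=u(n+1)+u(n-1)+v(z+n\omega)u(n).
\]
For real $x$, the spectrum $\Sigma_v$ of $H_v(x)$ does not depend on $x$. Let $A_n(z)$ be the transfer matrix that sends $(u(0),u(-1))$ to $(u(n),u(n-1))$ when $H_v(z)u=Eu$. For $E\in\R$, put
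\begin{gather*}
L_v(E,y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A_n(x+iy)\|\,dx,\qquad L_v(E)=L_v(E,0),\\
\kappa_v(E)=\lim_{y\downarrow0}\frac{L_v(E,y)-L_v(E)}{2\pi y}.
\end{gather*}
The number $\kappa_v(E)$ is the acceleration. Let
\[
\Sigma_v^+=\{E\in\Sigma_v:L_v(E)>0\},\qquad \mathcal S=\{(v,E)\in\V\times\R:E\in\Sigma_v^+\}.
\]

\begin{theorem}\label{thm1}
The set $\{(v,E)\in\mathcal S:\kappa_v(E)=1\}$ is open and dense in $\mathcal S$.
\end{theorem}

The main step concerns gap edges, by which we mean the finite endpoints of the components of $\R\setminus\Sigma_v$. If $\zeta\notin\Sigma_v$ and $\zeta<\max\Sigma_v$, let
\[
E_\zeta(v)=\min\big(\Sigma_v\cap(\zeta,\infty)\big).
\]
For fixed $\zeta$, this is a continuous function on an open subset of $\V$.

\begin{theorem}\label{thm2}
Assume that $L_v(E_\zeta(v))>0$. Then every neighborhood of $v$ in $\V$ contains a potential $\tilde v$ such that $\tilde v-v$ is a trigonometric polynomial and $\kappa_{\tilde v}(E_\zeta(\tilde v))=1$.
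\end{theorem}

The symmetry $(v,E)\mapsto(-v,-E)$ gives the same statement for lower endpoints of gaps.

\begin{corollary}\label{cor1}
There is a residual set $\mathcal R\subset\V$ such that for every $v\in\mathcal R$:
\begin{enumerate}
\item every gap edge in $\Sigma_v^+$ is of Type I;
\item Type I energies are open and dense in $\Sigma_v^+$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{itemize}
\item Some potentials must be excluded. If $v$ has a non-trivial period $1/m$, then $\kappa_v(E)$ is always a multiple of $m$.
\item The potentials with $\Sigma_v^+=\Sigma_v$ form an open set, which contains all large multiples of any non-constant potential \cite{ss}. On this set, Corollary \ref{cor1} concerns the whole spectrum.
\item For $v\in\mathcal R$, the results of \cite{gj} on Type I energies apply on an open dense subset of $\Sigma_v^+$. For example, if $\omega$ is Diophantine, the integrated density of states is locally $1/2$-H\"older there.
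\end{itemize}
\end{remark}

\begin{remark}
Two parts of the conjecture as worded in \cite{gj} are not proved here. First, we do not treat energies with zero Lyapunov exponent. Second, \cite{gj} asks for an open and dense set of potentials. We obtain an open and dense set of pairs $(v,E)$, and a residual set of potentials.
\end{remark}

Our approach shares its focus on overlaps of band functions with Liu's work on periodic graph operators \cite{liu}, although no theorem of that paper is used. Liu converts an overlap between band functions, or between their translates, into a statement on the factors of the dispersion polynomial at complex quasi-momenta. That statement is then tested by a trace or a leading term. Here we work with the resolvent at complex phases and the trace formula \eqref{trace}.

Overlaps appear twice. At a gap edge, acceleration at least two should be thought of as an overlap: the edge is attained at two unrelated phases, or degenerately at one. We remove all such overlaps by adding a non-negative trigonometric polynomial that vanishes on a single orbit segment, and the trace then equals one. To produce gaps, we show that a stable interval in the spectrum would split the spectral measure into two parts, corresponding to increasing and decreasing band functions. The trace shows that neither part is zero. The two parts are then forced to overlap, which is impossible when the Lyapunov exponent is positive.

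Theorem \ref{thm2} is a quasi-periodic counterpart of the generic simplicity and non-degeneracy of periodic band edges \cite{kr,ty}. Perturbations that vanish on a chosen orbit are familiar from ergodic optimization, see for example \cite{co}. We do not claim the existence of gaps (Proposition \ref{gaps}) as new. Supercritical Cantor spectrum was proved by Goldstein and Schlag \cite{gs} for almost every frequency, and by Han, Schlag and Yang \cite{hsy} for a fixed Diophantine frequency. A general supercritical Ten Martini theorem is quoted in \cite{gj}. We include a short proof of the weak form that we need. Its strategy, which plays a Kotani-type identity against simplicity of eigenvalues, comes from \cite{pu,gjy}.

\section{Basic facts and a counting lemma}

Write $G(z,E)=(H_v(z)-E)^{-1}$, denote matrix entries by $X(n,m)$, and let $\|x\|=\operatorname{dist}(x,\Z)$ for real $x$. We call the line $\Im z=y$ \emph{hyperbolic} if the cocycle $A_1(\cdot+iy)$ over the rotation by $\omega$ is uniformly hyperbolic. We use the following known facts.

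\smallskip
(F1) $L_v(E,y)$ is continuous in $(v,E,y)$ \cite{bj,jks}. As a function of $y$ it is even, convex and piecewise affine, with slopes in $2\pi\Z$ \cite[Theorem 5]{av}. In particular, $\kappa_v(E)$ is upper semicontinuous in $(v,E)$.

(F2) If $L_v(E,y)>0$, then the line $\Im z=y$ is hyperbolic if and only if $L_v(E,\cdot)$ is affine near $y$ \cite[Theorem 6]{av}.

(F3) A line is hyperbolic if and only if $H_v(z)u=Eu$ has no non-zero bounded solution for any $z$ on it (see \cite{dfly}). Equivalently, $H_v(z)-E$ is invertible for all $z$ on it. With (F2), this gives $\kappa_v(E)\ge1$ on $\mathcal S$.

(F4) On a hyperbolic line the Lyapunov exponent is real analytic under complex perturbations $w$ of the potential \cite{av}, and
\begin{equation}\label{der}
\frac{d}{d\sigma}\Big|_{\sigma=0}L_{v+\sigma w}(E,y)=\Re\int_{\Im z=y}w(z)G(z,E)(0,0)\,dx .
\end{equation}
Here and below $z=x+iy$, and the integral is over one period. Indeed, the logarithmic derivative of the unstable multiplier is, up to a coboundary, $\operatorname{tr}(\Pi^uA_1^{-1}\partial_\sigma A_1)=wG(0,0)$, where $\Pi^u$ is the unstable projection. The choices $w=v'$ and $w=iv'$ give
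\begin{equation}\label{trace}
\int_{\Im z=y}v'(z)G(z,E)(0,0)\,dx=-i\,\partial_yL_v(E,y).
\end{equation}

(F5) The density of states is given by $\int f\,dN_v=\int_\T f(H_v(x))(0,0)\,dx$, and the Thouless formula reads $L_v(E)=\int\log|\lambda-E|\,dN_v(\lambda)$. For $f\in C^1(\R)$ and a smooth family of real potentials $v_\sigma$ on $\T$,
\begin{equation}\label{dos}
\frac{d}{d\sigma}\int f\,dN_{v_\sigma}=\int_\T\partial_\sigma v_\sigma(x)\,f'(H_{v_\sigma}(x))(0,0)\,dx .
\end{equation}
For polynomials, \eqref{dos} follows from cyclicity of the trace per unit volume. The general case follows by approximation.

\smallskip
The next lemma uses approximation by trigonometric polynomials, as in \cite{jl}. It involves only scales below a continued fraction denominator, and this is why we need no arithmetic condition.

\begin{lemma}\label{count}
Assume that $L=L_v(E)>0$. There is an integer $K$ such that for every integer $R\ge1$ there are arbitrarily large $\ell$ with the following properties:
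\begin{enumerate}
\item $\|j\omega\|\ge(16R\ell)^{-1}$ for $0<|j|\le2R\ell$;
\item for each $x\in\T$, at most $K\ell$ integers $|j|\le R\ell$ satisfy $\|A_{2\ell}(x+j\omega)\|<e^{7L\ell/4}$.
\end{enumerate}
In particular, there is no $x\in\T$ for which $H_v(x)u=Eu$ has two linearly independent polynomially bounded solutions.
\end{lemma}

\begin{proof}
Let $q$ be a large denominator of $\omega$ and $\ell=\lfloor q/(4R)\rfloor$. Then (1) holds, since $\|j\omega\|\ge1/(2q)$ for $0<|j|<q$.

The sum of the squares of the entries of $A_{2\ell}$ is holomorphic and bounded by $e^{C\ell}$ in the strip. On $\T$ it is therefore within $1$ of a real trigonometric polynomial $f$ of degree at most $C_1\ell$, where $C_1$ does not depend on $R$. The set $S=\{f<3e^{7L\ell/2}\}$ contains every $x$ with $\|A_{2\ell}(x)\|<e^{7L\ell/4}$, and it has at most $C_1\ell$ components. Its measure tends to zero, because $\frac1{2\ell}\log\|A_{2\ell}\|\to L$ almost everywhere. So $S$ contains at most $C_1\ell+2q|S|\le(C_1+1)\ell$ points of any $1/(2q)$-separated set. This proves (2).

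If all solutions were polynomially bounded, then $A_{2\ell}(x+j\omega)=A_{2\ell+j}(x)A_j(x)^{-1}$ would be polynomially bounded in $\ell$ for $|j|\le K\ell$. This contradicts (2) with $R=K$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

After subtracting a constant from $v$, we may assume that $E_\zeta(v)=0$. Choose $\gamma>|\zeta|$ with
\begin{equation}\label{gap}
\Sigma_v\cap(-\gamma,0)=\emptyset .
\end{equation}
By (F3), after translating $v$, there is a real solution of $H_v(0)\phi=0$ such that $\Phi(n)=|(\phi(n),\phi(n-1))|$ satisfies $\Phi(0)=1$ and $\Phi\le2$. Let $L=L_v(0)$ and $c=L/4$.

We will fix three large integers $b$, $a$, $R$, in this order, and then let an integer $D$ tend to infinity. We write
\[
M=e^D .
\]
Constants denoted by $C$ or $C_0$ never depend on $b,a,R,D$. For large $D$, polynomial factors in $RD$ are absorbed into $M$.

\begin{lemma}\label{decay}
For every $R$ there are $c_R>0$ and arbitrarily large $D$ such that
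\begin{equation}\label{sep}
\|j\omega\|\ge c_R/D\qquad\text{for }0<|j|\le4RD,
\end{equation}
and, whenever $|m|\le2RD$ and $n$ lies between $0$ and $m$,
\begin{equation}\label{dec}
\Phi(m)\le M^Ce^{-c|m-n|}\Phi(n).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be an integer that is large in terms of $R$, and apply Lemma \ref{count} with $B^{K+1}+2$ in place of $R$. For large $\ell$ we have $\sup_x\|A_\ell(x)\|\le e^{5L\ell/4}$ \cite{fu}. Call $n$ good if $\|A_{2\ell}((n-\ell)\omega)\|\ge e^{7L\ell/4}$.

For $X,Y\in SL(2,\R)$ and a unit vector $\mathbf e$, inserting the projections onto $\mathbf e$ and $\mathbf e^\perp$ gives
\[
\|XY\|\le|X\mathbf e|\,\|Y\|+\|X\|\,|Y^{-1}\mathbf e|.
\]
Take $\mathbf e$ parallel to $(\phi(n),\phi(n-1))$. For good $n$ we obtain
\begin{equation}\label{nopeak}
\Phi(n)\le e^{-c\ell}\max\{\Phi(n-\ell),\Phi(n+\ell)\}.
\end{equation}

There is $n_0\in[0,\ell)$ such that at most $K$ of the points $n_0+i\ell$, $|i|<B^{K+1}$, are not good. Hence, for some $0\le s\le K$, all those with $B^s\le|i|<B^{s+1}$ are good. Put $D=B^s\ell$. Then \eqref{sep} holds.

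Let $\Phi_i=\Phi(n_0+i\ell)$. Suppose that $\Phi_i\le e^{-c\ell}\Phi_{i+1}$ for some $B^s\le i\le3RB^s$. By \eqref{nopeak}, the same inequality holds for all larger indices below $B^{s+1}$. So $\Phi_i\le2e^{-c(B-3R)D}$. The one-step matrices are bounded, so we also have $\Phi_i\ge e^{-CRD}$. This is a contradiction for large $B$.

Therefore $\Phi_i\le e^{-c\ell}\Phi_{i-1}$ for $B^s\le i\le3RB^s$. Negative indices are treated in the same way. Since $\Phi$ changes by a factor of at most $M^C$ over a distance $2D$, \eqref{dec} follows.
\end{proof}

By \eqref{dec}, for large $R$ the function $|\phi|$ is not increasing on $[RD,2RD]$, and similarly on the left. So there are $n_\pm$ with $RD\le\pm n_\pm<2RD$ and $|\phi(n_\pm\pm1)|\le|\phi(n_\pm)|$. Let $\Lambda=[n_-,n_+]$. Let $J$ be the restriction of $H_v(0)$ to $\Lambda$, with $\phi(n_\pm\pm1)/\phi(n_\pm)$ added to the diagonal entry at $n_\pm$. Then $J\phi=0$ on $\Lambda$. The next lemma constructs a local band function.

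\begin{lemma}\label{band}
There is $C_0$ with the following property. For $\xi\in\C^\Lambda$ with $\|\xi\|_\infty<M^{-C_0}$, the matrix $J+\operatorname{diag}\xi$ has a simple eigenvalue $\mu$, with $|\mu|\le1$, and an eigenvector $\psi$ such that
\begin{equation}\label{psi}
\sum_n\psi(n)^2=1,\qquad\|\psi\|_2\le2,\qquad|\psi(n)|\le M^Ce^{-c|n|}.
\end{equation}
Both are holomorphic in $\xi$ and real for real $\xi$. Moreover, $\mu=0$ at $\xi=0$, $\partial\mu/\partial\xi_n=\psi(n)^2$, and all other eigenvalues have modulus at least $M^{-C_0}$.
\end{lemma}

\begin{proof}
We first show that for $0\le n\le m\le2RD$ the unperturbed transfer matrix from $m$ back to $n$ has norm at most $M^C\Phi(n)/\Phi(m)$. Let $\mathbf e_i=(\phi(i),\phi(i-1))/\Phi(i)$. The bound is clear on $\mathbf e_m$. Write the image of $\mathbf e_m^\perp$ at site $i$ as $\alpha_i\mathbf e_i+\beta_i\mathbf e_i^\perp$. Constancy of the Wronskian gives $|\beta_i|=\Phi(m)/\Phi(i)$, and
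\[
\alpha_{i-1}=\alpha_i\frac{\Phi(i-1)}{\Phi(i)}+O(|\beta_i|),\qquad\alpha_m=0.
\]
By \eqref{dec},
\[
\frac{|\alpha_n|+|\beta_n|}{\Phi(n)}\le C\sum_{i=n}^m\frac{\Phi(m)}{\Phi(i)^2}\le\frac{M^C}{\Phi(m)},
\]
as claimed. The same bound holds to the left of the origin.

Let $\phi_\pm$ solve the equation with potential $v(n\omega)+\xi_n$ at energy zero and agree with $\phi$ at $n_\pm$ and $n_\pm\pm1$. Assume $\|\xi\|_\infty\le M^{-C}$ with $C$ large. Variation of constants and the bound just proved give
\begin{equation}\label{jost}
|\phi_\pm(n)-\phi(n)|+|\phi_\pm(n-1)-\phi(n-1)|\le M^C\|\xi\|_\infty\Phi(n)
\end{equation}
for $n\in\Lambda$ with $\pm n\ge0$. In particular, the Wronskian $F(\xi)$ of $\phi_+$ and $\phi_-$ is bounded on this ball.

The function $\lambda\mapsto F(\xi-\lambda)$ is a non-zero multiple of the characteristic polynomial of $J+\operatorname{diag}\xi$. At $\xi=0$, $\lambda=0$ it vanishes, and by Green's identity its derivative $F_1$ satisfies $|F_1|=\sum_\Lambda\phi(n)^2\ge1$. Cauchy estimates give
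\[
F(\xi-\lambda)=F_1\lambda+O\big(M^C(\|\xi\|_\infty+|\lambda|^2)\big).
\]
Apply Rouch\'e's theorem on the circle $|\lambda|=M^{-C-1}$. If $C_0$ is large, there is exactly one zero $\mu$ inside, and $|\mu|\le M^C\|\xi\|_\infty$. To obtain the eigenvector, glue $\phi_+$ to a multiple of $\phi_-$, both taken at $\xi-\mu$. By \eqref{jost}, the result differs from $\phi$ by at most $M^C\|\xi\|_\infty\Phi(n)$. After normalization, \eqref{psi} follows from \eqref{dec}. The formula for $\partial\mu/\partial\xi_n$ is first-order perturbation theory for a symmetric matrix.
\end{proof}

Let $N=bD$, where $b<R$, and define
\[
p(z)=\prod_{|j|\le N}4\sin^2\pi(z-j\omega),\qquad d(x)=\min_{|j|\le N}\|x-j\omega\|.
\]

\begin{lemma}\label{poly}
For large $D$ and all $x\in\T$, we have $M^{-1}d(x)^2\le p(x)\le Md(x)^2$.
\end{lemma}

\begin{proof}
The function $f_\delta(x)=\log\max\{|2\sin\pi x|,\delta\}$ is continuous, and $\int_\T f_\delta\to0$ as $\delta\to0$. By unique ergodicity, uniformly in $x$,
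\[
\sum_{|j|\le N}f_\delta(x-j\omega)=(2N+1)\Big(\int_\T f_\delta+o(1)\Big).
\]
Drop the term for which $j\omega$ is nearest to $x$. By \eqref{sep}, the $i$-th nearest remaining point is at distance at least $ic_R/(2D)$ from $x$. Replacing $f_\delta$ by $\log|2\sin\pi x|$ in the remaining terms thus changes the sum by at most
\[
\sum_{i\ge1}\log^+\frac{\delta D}{2ic_R}\le\frac{\delta D}{2c_R}.
\]
Since $\delta$ is arbitrary, $\log(p/d^2)=o(D)$ uniformly.
\end{proof}

It follows that $p''(j\omega)\ge2/M$ for $|j|\le N$. Since $p$ is a trigonometric polynomial of degree $2N+1$, we also have $|p(z)|\le Me^{2\pi(2N+1)|\Im z|}$, and its first three derivatives are bounded by $M^2$ on $\R$.

We now fix the parameters. Put
\[
r=M^{-cb/10},\qquad\eta=M^{-a}.
\]
Choose $b$ so large that each of the finitely many factors $M^C$ in the proof below is at most $r^{-1/4}$. Choose $a$ so that $\eta\le r^{100}$ and $\eta\|p\|_h\le M^{-1}$. Choose $R>b$ so large that $e^{-cRD}\le\eta^{301}$ and $n_\pm$ exist.

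\begin{proof}[\bf Proof of Theorem \ref{thm2}]
{\it Step 1. The perturbation.}
Apply Lemma \ref{band} with
\[
\xi_n=v(z+n\omega)-v(n\omega)+\sigma p(z-s+n\omega).
\]
We obtain $\mu(z,s,\sigma)$ and $\psi$, holomorphic for $|z|,|s|,|\sigma|<M^{-C_0-2}$. Extend $\psi$ by zero outside $\Lambda$. By \eqref{psi},
\begin{equation}\label{quasi}
\big\|\big(H_{v+\sigma p(\cdot-s)}(z)-\mu\big)\psi\big\|_2\le\eta^{300}.
\end{equation}
The function $\mu_0(z)=\mu(z,s,0)$ does not depend on $s$, and $\mu_0(0)=0$. For real $|x|\le r$ we have $\mu_0(x)=o(1)$, so \eqref{gap} and \eqref{quasi} give
\begin{equation}\label{mu0}
\mu_0(x)\ge-\eta^{300}.
\end{equation}

Write $\mu(z,s,\eta)=\mu_0(z)+\eta g(z,s)$. Then
\[
g(z,s)=\sum_n\rho_n(z,s)\,p(z-s+n\omega),\qquad\rho_n=\frac1\eta\int_0^\eta\psi(n)^2\,d\sigma .
\]
For real $|x|,|s|\le r$, the $\rho_n$ are non-negative and have sum one. They and their first two derivatives are $O(M^Ce^{-2c|n|})$. We expand $p$ at its double zeros for $|n|\le N$, and use $e^{-2cN}=r^{20}$ for $|n|>N$. This gives
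\begin{align*}
g&=O\big(M^C(|x-s|^2+r^{20})\big),\\
\partial_xg&=(x-s)\Gamma+O\big(M^C(|x-s|^2+r^{20})\big),\\
\partial_x^2g&=\Gamma+O(M^Cr),
\end{align*}
where $\Gamma=\sum_{|n|\le N}\rho_np''(n\omega)\ge3/(2M)$. So $\partial_xg(0,s)$ has opposite signs at $s=\pm r^{10}$. Fix $|s|\le r^{10}$ with $\partial_xg(0,s)=0$. Then $0\le g(0,s)\le r^{19}$, and $g(x,s)\ge g(0,s)+x^2/(2M)$ for $|x|\le r$.

Define
\[
\tilde v=v+\eta p(\cdot-s),\qquad\tilde H=H_{\tilde v}.
\]
Then $\|\tilde v-v\|_h\le M^{-1}$. From now on, $\mu(z)$ and $\psi_z$ refer to this $s$ and to $\sigma=\eta$. Their derivatives of order at most three are $O(\eta^{-1})$ for $|z|\le2r$. Put $E_*=\mu(0)\in[0,\eta r^{19}]$. By \eqref{mu0},
\begin{equation}\label{quad}
\mu(x)\ge E_*+\eta^2x^2-\eta^{300}\qquad\text{for }|x|\le r.
\end{equation}
Taylor's formula at $x=\pm\eta^{100}$ now yields
\begin{equation}\label{jets}
\mu''(0)\ge\eta^2,\qquad\mu'(0)=O(\eta^{99}).
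\end{equation}

Since $0\le\tilde v-v\le\eta M$ on $\T$, the set $\Sigma_{\tilde v}$ misses $(-\gamma+\eta M,0)$. By \eqref{quasi}, the new edge $E=E_\zeta(\tilde v)$ satisfies
\begin{equation}\label{edge}
0\le E\le E_*+\eta^{300}\le2\eta r^{19}.
\end{equation}

{\it Step 2. No other band function reaches $E$.}
For $x\in\T$, let $\mathcal K(x)=\{k\in\Z:\|x+k\omega\|\le r\}$. By \eqref{sep}, the intervals $k+[-2RD,2RD]$, $k\in\mathcal K(x)$, are disjoint. For $z=x+iy$ with $0\le y\le r$ and $k\in\mathcal K(x)$, let $z_k$ be the representative of $z+k\omega$ with $|\Re z_k|\le r$. Put
\[
\mu_k=\mu(z_k),\qquad\psi_k=\psi_{z_k}(\cdot-k),\qquad\Pi_k=\psi_k\psi_k^T,\qquad\Pi(z)=\sum_k\Pi_k .
\]
The $\Pi_k$ are projections with disjoint supports. By \eqref{quasi} and transposition,
\begin{equation}\label{comm}
\tilde H\Pi=\sum_k\mu_k\Pi_k+O(\eta^{300}),\qquad\Pi\tilde H=\sum_k\mu_k\Pi_k+O(\eta^{300}).
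\end{equation}

We claim that for real $x$,
\begin{equation}\label{low}
\|(\tilde H(x)-E)u\|\ge\eta^2\|u\|\qquad\text{if }\Pi(x)u=0.
\end{equation}
Suppose that a unit vector $u$ violates \eqref{low}. Write $H=H_v(x)$ and $W=\tilde H(x)-H$. Then $\|Hu\|\le3\eta M$. By \eqref{gap}, $H+\gamma^{-1}H^2\ge0$. Hence
\[
\langle u,Wu\rangle\le\eta^2+E+\gamma^{-1}\|Hu\|^2\le3\eta r^{19}.
\]
Let $\Omega=\mathcal K(x)+[-N,N]$. For $n\notin\Omega$ we have $d(x-s+n\omega)\ge r/2$, so $W(n)\ge\eta r^2/(4M)$ by Lemma \ref{poly}. Thus
\begin{equation}\label{out}
\sum_{n\notin\Omega}|u(n)|^2\le r^{16}.
\end{equation}

Let $u_k$ be the restriction of $u$ to $k+\Lambda$. Let $J_k$ be the real symmetric matrix of Lemma \ref{band} at the phase $z_k$, moved to $k+\Lambda$. The vector $(J_k-E)u_k$ differs from the restriction of $(\tilde H-E)u$ only by bounded multiples of the values of $u$ at $k+n_\pm$ and $k+n_\pm\pm1$. These sites are not in $\Omega$, so $\sum_k\|(J_k-E)u_k\|^2\le Cr^{16}$. On the other hand, $u_k\perp\psi_k$, so $\|(J_k-E)u_k\|\ge\frac12M^{-C_0}\|u_k\|$. Therefore $\sum_k\|u_k\|^2=o(1)$. Together with \eqref{out}, this contradicts $\|u\|=1$ and proves \eqref{low}.

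For real $x$, \eqref{comm} shows that the self-adjoint operator $\tilde H-E+\Pi$ is block diagonal with respect to $\Pi$, up to $O(\eta^{300})$. Since $\mu_k-E=o(1)$, \eqref{low} implies that
\[
G_0(z)=(\tilde H(z)-E+\Pi(z))^{-1}
\]
exists for real $z$, with norm $O(\eta^{-2})$. Fix $y=\eta^{30}$. Passing from $x$ to $x+iy$ changes $\tilde H+\Pi$ by $O(\eta^{29})$. So $G_0(x+iy)$ exists as well, and
\begin{equation}\label{reg}
\|G_0(x+iy)-G_0(x)\|=O(\eta^{25}).
\end{equation}

{\it Step 3. The resolvent.}
Let $\Im z\in\{0,y\}$, and assume that $\delta=\inf_k|\mu_k-E|>0$. Define
\[
G_1(z)=G_0(z)+\sum_k\Big(\frac1{\mu_k-E}-\frac1{\mu_k-E+1}\Big)\Pi_k .
\]
We have $(\tilde H-E)G_0=I-\Pi G_0$. By \eqref{comm}, $\Pi G_0=\sum_k(\mu_k-E+1)^{-1}\Pi_k+O(\eta^{298})$. Hence
\begin{equation}\label{par}
(\tilde H(z)-E)G_1(z)=I+O\big(\eta^{298}+\eta^{300}/\delta\big).
\end{equation}
If the error is small, then $\tilde H(z)-E$ has a right inverse. It equals its own transpose, so it is then invertible.

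If $E<E_*-\eta^{200}$, then \eqref{quad} gives $\delta\ge\eta^{200}/2$ for real $z$, and \eqref{par} contradicts $E\in\Sigma_{\tilde v}$. With \eqref{edge}, we conclude that $|E-E_*|\le\eta^{200}$.

Now let $z=x+iy$ with $|x|\le r$. If $|x|\le\eta^4$, then \eqref{jets} and $|z|\ge\eta^{30}$ give
\[
\mu(z)-E=\tfrac12\mu''(0)z^2(1+o(1)).
\]
If $\eta^4\le|x|\le r$, then \eqref{quad} gives $\Re(\mu(z)-E)\ge\eta^{10}/2$, while $\Im\mu(z)=O(\eta^{29})$. So $|\mu(z)-E|\ge\eta^{63}$ on the whole segment. Following the argument of $\mu-E$ along the segment, we find
\begin{equation}\label{wind}
\Im\int_{-r}^r\frac{\mu'(x+iy)}{\mu(x+iy)-E}\,dx=-2\pi+o(1).
\end{equation}
By \eqref{par} and (F3), the line $\Im z=y$ is hyperbolic for $(\tilde v,E)$. On this line, $(\tilde H(z)-E)^{-1}=G_1(z)+o(1)$ uniformly.

{\it Step 4. The trace.}
We insert $G_1$ into \eqref{trace} and take imaginary parts. The quantity $\tilde v'(x)G_0(x)(0,0)$ is real, so by \eqref{reg} the term $G_0$ contributes $o(1)$. In the $k$-th remaining term, change variables from $z$ to $z_k$. By Lemma \ref{band},
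\[
\sum_n\tilde v'(z+n\omega)\psi_z(n)^2=\mu'(z).
\]
The remaining terms therefore add up to
\[
\int_{-r}^r\Big(\frac{\mu'(z)}{\mu(z)-E}-\frac{\mu'(z)}{\mu(z)-E+1}\Big)dx,\qquad z=x+iy .
\]
The second integrand is the derivative of $\log(1+\mu-E)=o(1)$. By \eqref{wind}, $\partial_yL_{\tilde v}(E,y)=2\pi+o(1)$. So $\kappa_{\tilde v}(E)\le1$ by (F1). For large $D$ we have $L_{\tilde v}(E)>0$ by continuity, and then $\kappa_{\tilde v}(E)=1$ by (F3).
\end{proof}

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

It remains to show that gap edges are available. The operators $P$ and $Q$ in the next proof are analogues of the asymptotic projections of Davies and Simon \cite{ds}.

\begin{proposition}\label{gaps}
The set $\mathcal S$ has empty interior in $\V\times\R$.
\end{proposition}

\begin{proof}
Suppose not. Among the interior points of $\mathcal S$, choose $(v,E_0)$ with the smallest acceleration $\kappa\ge1$. Choose $0<y_0<h/2$ such that $L_v(E_0,\cdot)$ is affine on $[0,2y_0]$. By (F1) and the minimality of $\kappa$, there is an open interval $I\ni E_0$ such that
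\begin{equation}\label{aff}
L_u(E,y)=L_u(E)+2\pi\kappa|y|>0
\end{equation}
for all $u$ near $v$, $E\in I$ and $|y|\le3y_0/2$. By (F2), the lines $\Im z=\pm y_0$ are hyperbolic. Write $H(x)=H_v(x)=\sum_jH_je^{2\pi ijx}$.

{\it Step 1. An identity between four resolvents.}
For $\chi\in C_c^\infty(I)$, let $\check\chi(s)=\frac1{2\pi}\int\chi(E)e^{isE}dE$ and
\begin{align*}
U^\pm[\chi](x)&=\lim_{\epsilon\downarrow0}\frac1{2\pi i}\int\chi(E)G(x,E\pm i\epsilon)\,dE=\int_0^{\pm\infty}\check\chi(s)e^{-isH(x)}ds,\\
U_k^\pm[\chi]&=\int_\T U^\pm[\chi](x)e^{-2\pi ikx}dx,\\
S_k^\pm[\chi]&=\frac1{2\pi i}\int\chi(E)\int_{\Im z=\pm y_0}G(z,E)e^{-2\pi ikz}\,dx\,dE .
\end{align*}
Note that $U^+[\chi]-U^-[\chi]=\chi(H)$. Each of the four families $Z_k=U_k^\pm,S_k^\pm$ consists of symmetric matrices and satisfies
\begin{gather}
Z_k(n+1,m+1)=e^{2\pi ik\omega}Z_k(n,m),\label{cov}\\
\sum_jH_jZ_{k-j}[\chi]=Z_k[E\chi]+\frac{\delta_{k,0}}{2\pi i}\int\chi\,dE .\label{eq}
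\end{gather}
We claim that
\begin{equation}\label{refl}
U_k^++U_k^-=S_k^++S_k^- .
\end{equation}

Let $\chi$ be real and $w\in\V$. We differentiate $\int\chi(E)L_{v+\sigma w}(E)\,dE$ at $\sigma=0$ in two ways. By (F5) with $f=\chi*\log|\cdot|$, the derivative is
\[
\pi i\int_\T w(x)\big(U^+[\chi]+U^-[\chi]\big)(x)(0,0)\,dx.
\]
By \eqref{aff} and \eqref{der}, it is also
\[
\frac12\sum_\pm\int\chi(E)\int_{\Im z=\pm y_0}w(z)G(z,E)(0,0)\,dx\,dE .
\]
Both expressions are complex linear in $w$ and $\chi$. Taking $w=e^{-2\pi ikz}$ proves \eqref{refl} for the $(0,0)$ entries.

Now let $Z_k$ be the difference of the two sides of \eqref{refl}. It satisfies \eqref{cov} and the homogeneous form of \eqref{eq}, and its diagonal vanishes. The $(0,0)$ entry of \eqref{eq} becomes $(1+e^{-2\pi ik\omega})Z_k(1,0)=0$, so $Z_k(1,0)=0$. The $(n,0)$ entries of \eqref{eq} then give $Z_k(n,0)=0$ for all $n$, by induction. With \eqref{cov}, this proves \eqref{refl}.

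{\it Step 2. The splitting.}
Let $\chi_t(E)=\chi(E)e^{-itE}$. Using \eqref{refl}, define
\begin{align*}
X_k(t)&=(U_k^+-S_k^+)[\chi_t]=(S_k^--U_k^-)[\chi_t],\\
Y_k(t)&=(U_k^+-S_k^-)[\chi_t]=(S_k^+-U_k^-)[\chi_t].
\end{align*}
The $x$-derivatives of $e^{-isH(x)}$ grow polynomially in $s$, and $\check\chi_t(s)=\check\chi(s-t)$. So $U_k^\pm[\chi_t]$ decreases rapidly in $(k,t)$ on the half-plane $\pm t\le0$, and rapidly in $k$ for bounded $t$. Also, $\|S_k^\pm[\chi_t]\|\le C_je^{\pm2\pi ky_0}(1+|t|)^{-j}$ for every $j$. Choosing the suitable formula in each quadrant, we get for every $j$
\begin{equation}\label{rapid}
\begin{aligned}
\|X_k(t)\|&\le C_j(1+|k|+|t|)^{-j}&&\text{if }kt\ge0,\\
\|Y_k(t)\|&\le C_j(1+|k|+|t|)^{-j}&&\text{if }kt\le0.
\end{aligned}
\end{equation}
Choosing the formula by the sign of $t$ shows that $X_k(t),Y_k(t)\to0$ as $|t|\to\infty$, for each fixed $k$. Choosing it by the sign of $k$ shows that
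\[
X(t,x)=\sum_kX_k(t)e^{2\pi ikx},\qquad Y(t,x)=\sum_kY_k(t)e^{2\pi ikx}
\]
are smooth in operator norm. The same estimates hold for iterated commutators with the position operator on $\ell^2(\Z)$. Indeed, those of $e^{-isH(x)}$ and its $x$-derivatives grow polynomially in $s$, and those of $G(z,E)$ are bounded. Hence the entries of
\[
P_\chi(x)=X(0,x),\qquad Q_\chi(x)=Y(0,x)
\]
decrease rapidly away from the diagonal, uniformly in $x$.

By \eqref{eq} and its transpose, $i\partial_tX=HX=XH$, and likewise for $Y$. So $P_\chi$ and $Q_\chi$ commute with $H$, and
\[
X(t)=e^{-itH}P_\chi,\qquad Y(t)=e^{-itH}Q_\chi,\qquad P_\chi+Q_\chi=\chi(H).
\]
By Fourier inversion, $P_{f\chi}=f(H)P_\chi$ and $Q_{f\chi}=f(H)Q_\chi$ for $f\in C_c^\infty(\R)$.

{\it Step 3. Both parts are positive and non-zero.}
In $L^2(\T;\ell^2(\Z))$, let $u=e^{2\pi ilx}\delta_n$ and $u'=e^{2\pi il'x}\delta_{n'}$. By unitarity, for every $t$,
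\[
\langle P_\chi u,Q_\chi u'\rangle=\sum_k\langle X_{k-l}(t)\delta_n,Y_{k-l'}(t)\delta_{n'}\rangle .
\]
The two sequences of vectors on the right have $\ell^2$ norms independent of $t$. By Step 2, as $t\to+\infty$ the first tends to zero in $\ell^2$ on $k\ge0$, and the second does so on $k<0$. So the sum is zero, and $P_\chi(x)^*Q_\chi(x)=0$ for all $x$.

Fix a real $\chi_0\in C_c^\infty(I)$ that equals one on an open interval $I'$. Let $P=P_{\chi_0}$ and $Q=Q_{\chi_0}$. Then $\chi_0(H)P=(P^*+Q^*)P=P^*P$, and similarly for $Q$. For $0\le\chi\in C_c^\infty(I')$, it follows that
\begin{equation}\label{pos}
\begin{gathered}
P_\chi=\chi(H)P^*P\ge0,\qquad Q_\chi=\chi(H)Q^*Q\ge0,\\
P^*P_\chi=P_\chi,\qquad P^*Q_\chi=0.
\end{gathered}
\end{equation}

Formula \eqref{dos} with $v_\sigma=v(\cdot+\sigma)$ shows that $\int_\T v'(x)f(H(x))(0,0)\,dx=0$ for every continuous $f$. This applies to $U^+[\chi]$ and to $\chi(H)$. By \eqref{trace} at height $y_0$,
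\[
\int_\T v'(x)P_\chi(x)(0,0)\,dx=\kappa\int\chi\,dE=-\int_\T v'(x)Q_\chi(x)(0,0)\,dx .
\]
With $c_0=1/\max_\T|v'|$, positivity gives
\begin{equation}\label{mass}
\int_\T P_\chi(x)(0,0)\,dx\ge c_0\int\chi\,dE,\qquad\int_\T Q_\chi(x)(0,0)\,dx\ge c_0\int\chi\,dE .
\end{equation}

{\it Step 4. The two parts overlap.}
Fix a non-zero $0\le\chi\in C_c^\infty(I')$. Define matrix-valued measures $\alpha,\beta$ on $\T\times\R$ by
\[
\int f\,d\alpha=\int_\T f(x,H(x))P_\chi(x)\,dx,\qquad\int f\,d\beta=\int_\T f(x,H(x))Q_\chi(x)\,dx .
\]
They are positive semidefinite and supported in $\T\times\operatorname{supp}\chi$. Their Fourier transforms are $X_k(t)$ and $Y_k(t)$. By \eqref{pos},
\begin{equation}\label{rel}
\begin{gathered}
(H(x)-E)\,d\alpha=(H(x)-E)\,d\beta=0,\\
P(x)^*d\alpha=d\alpha,\qquad P(x)^*d\beta=0 .
\end{gathered}
\end{equation}
Let $\alpha^\delta,\beta^\delta$ be their convolutions with a smooth probability density $\vartheta_\delta$ supported in the ball of radius $\delta$. By Plancherel's theorem and \eqref{cov},
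\begin{multline}\label{pl}
\iint\alpha^\delta(n,n)\beta^\delta(m,m)\,dx\,dE\\
=\frac1{2\pi}\sum_ke^{2\pi ik(n-m)\omega}\int X_k(t)(0,0)\,\overline{Y_k(t)(0,0)}\,|\hat\vartheta_\delta(k,t)|^2dt .
\end{multline}
Both $X_k(t)$ and $Y_k(t)$ are bounded, so by \eqref{rapid} their product decreases rapidly on all of $\Z\times\R$. Therefore \eqref{pl} is bounded uniformly in $n,m,\delta$. As $\delta\to0$, it converges to $\Theta((n-m)\omega)$, where $\Theta$ is a continuous function on $\T$. This function is non-negative, since the multiples of $\omega$ are dense.

The mean of $\Theta$ is the term $k=0$. It is the integral of the product of the densities of the $E$-marginals of $\alpha(0,0)$ and $\beta(0,0)$. These densities are smooth by \eqref{rapid}. They are at least $c_0\chi$, by \eqref{mass} applied to $f\chi$ with $f\ge0$. So the mean is positive, and $\Theta(j\omega)>0$ for some $j\in\Z$.

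For a positive semidefinite matrix $Z$, let $[Z]=\sum_n(1+n^2)^{-1}Z(n,n)$. For small $\delta$, the integral of $[\alpha^\delta][\beta^\delta]$ is bounded above, and that of $\alpha^\delta(j,j)\beta^\delta(0,0)$ is bounded below by a positive constant. So there is a point $(x_\delta,E_\delta)$ at which
\[
0<[\alpha^\delta][\beta^\delta]\le C\alpha^\delta(j,j)\beta^\delta(0,0),
\]
with $C$ independent of $\delta$. At this point the matrices $\alpha^\delta/[\alpha^\delta]$ and $\beta^\delta/[\beta^\delta]$ have $(n,m)$ entries bounded by $(1+|n|)(1+|m|)$. Along a sequence $\delta\to0$, they converge entrywise to non-zero matrices $\alpha_0,\beta_0$, and $(x_\delta,E_\delta)$ converges to some $(x,E)\in\T\times I$.

The relations \eqref{rel} pass to this limit. To see this, note that positivity gives
\[
\vartheta_\delta*|\alpha(n,m)|\le\big(\alpha^\delta(n,n)\alpha^\delta(m,m)\big)^{1/2},
\]
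and the same holds for $\beta$. The coefficients in \eqref{rel} are continuous and decrease rapidly off the diagonal. By dominated convergence, freezing them at $(x_\delta,E_\delta)$ produces an error $o(1)$ in each entry of the normalized identities.

Let $u$ and $u'$ be non-zero columns of $\alpha_0$ and $\beta_0$. Both are solutions of the equation $H(x)u=Eu$ that grow at most linearly. They are linearly independent, since $P(x)^*u=u$ and $P(x)^*u'=0$. As $L_v(E)>0$, this contradicts Lemma \ref{count}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Openness follows from (F1) and (F3). Let $(v,E)\in\mathcal S$, and let $\delta>0$ be small. The Lyapunov exponent is positive near $(v,E)$. By Proposition \ref{gaps}, there are $v_1$ and $E_1\notin\Sigma_{v_1}$ with $\|v_1-v\|_h<\delta$ and $|E_1-E|<\delta$. Since $\operatorname{dist}(E,\Sigma_{v_1})<\delta$, a point of $\Sigma_{v_1}$ nearest to $E_1$ is a gap edge within $3\delta$ of $E$. Theorem \ref{thm2}, or its version for lower endpoints, gives a pair in $\mathcal S$ of acceleration one that is arbitrarily close to $v_1$ and this edge.
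\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
For rational $\zeta$, consider the open set of $v$ for which $E_\zeta(v)$ is defined and $L_v(E_\zeta(v))>0$. Its subset where $\kappa_v(E_\zeta(v))\ge2$ is relatively closed by (F1), and has empty interior by Theorem \ref{thm2}. So this subset is nowhere dense. The same holds for lower endpoints of gaps.

For a non-degenerate closed interval $I$ with rational endpoints, the set $\{v:I\subset\Sigma_v^+\}$ is relatively closed in the open set $\{v:\min_IL_v>0\}$. It has empty interior by Proposition \ref{gaps}, so it is also nowhere dense.

Let $\mathcal R$ be the complement of the union of these countably many sets, and let $v\in\mathcal R$. Part 1 holds by construction. The set $\Sigma_v^+$ is relatively open in $\Sigma_v$ and contains no interval, so its gap edges are dense in it. Part 2 now follows from Part 1 and the upper semicontinuity of the acceleration.
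\end{proof}

\end{document}
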